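\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[british]{babel}

\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda_\text{diff}}
\newcommand{\ls}{\lambda_\text{sat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TF}{\text{TF}}

\title{Sharp Bounds on Thermo-Optic Interaction\\ of Photon BEC at Dimensional Crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Photons in a dye-filled microcavity repel each other mainly because they heat the dye. A Gaussian variational calculation has predicted that this thermo-optic interaction grows and then saturates when a photon Bose-Einstein condensate is squeezed from 2D to 1D. That calculation bounds the energy from one side only, keeps a single heat mode, and omits the thermal cloud.

Here we remove these three restrictions within steady-state mean-field theory. We prove that the exact interaction energy lies between the Gaussian energies at the full coupling and at $8/9$ of it. This holds for every photon number, trap aspect ratio, and planar stack of dye and mirror layers, and the constant $8/9$ is optimal. The thermo-optic energy rises strictly towards a limit that no transverse trap can exceed. For a single heat mode we determine the 1D coupling with explicit error bounds and obtain the whole strong-coupling crossover in closed form. There saturation is postponed to an aspect ratio that grows with the sixth root of the photon number. Mirrors of finite conductivity reduce the weak-coupling enhancement to a logarithm. Finally, we show that a thermal cloud can only lower the interaction free energy, and we bound by how much.
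\end{abstract}

\section{Introduction}
Tight confinement in one direction raises the density of a Bose gas and with it the interaction energy per particle. For atoms this is a standard route to stronger coupling \cite{Bloch}. It is also attractive for photon Bose-Einstein condensates \cite{Klaers}, whose dimensionless interaction strength is only of order $10^{-4}$ and whose crossover from 2D to 1D has been observed \cite{Umesh}. However, the dominant interaction of the photons is carried by heat, which diffuses away from the light that produced it \cite{Strinati,Alaeian,Stein2019}. The results for a contact interaction therefore do not carry over.

Stein and Pelster \cite{SP} studied the steady state along this crossover with a Gaussian trial function and one longitudinal heat mode. They found that the thermo-optic coupling grows linearly with the trap aspect ratio $\lambda$ and saturates at $\lambda\sim\ld$, the ratio of the oscillator length to the diffusion length. For the maximal enhancement they give $\ld/\sqrt{2\pi}$. Their later Hartree-type theory and its numerical diagonalisation \cite{SPHF,SPED} include the thermal cloud, but concern a single pump pulse, during which diffusion and hence saturation are absent. Alaeian et al.\ \cite{Alaeian} derived the kernel with all heat modes for isothermal mirrors and left a finite mirror conductivity as an open problem. A recent dimensional reduction for beams in thermal media \cite{Lorenzi} is again variational. Rigorous reductions exist for dipolar gases \cite{Bao}, but they concern the limit of strong confinement. We know of no earlier two-sided bound that covers the thermo-optic crossover.

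In order to obtain one, we show in section~\ref{sec:general} that the kernel of any layered cavity is a positive mixture of Gaussians. Section~\ref{sec:bounds} first derives from this the optimal bound \eqref{eq:main}, which is valid for all parameters, and the saturation law \eqref{eq:ceiling}. For the model of reference~\cite{SP} we then sharpen it in two regimes. The quasi-1D bound \eqref{eq:q1D} fixes the maximal enhancement at $\ld/2$. The strong-coupling law \eqref{eq:TF} is asymptotically exact, uniformly in $\lambda$, and reveals a saturation scale different from $\ld$. At the end, we treat conducting mirrors and include the thermal cloud through the bound \eqref{eq:thermal}.

\section{General Equations}\label{sec:general}
Let $\Omega$ and $\lambda^2\Omega$ with $\lambda\ge1$ be the trap frequencies in $x$ and $y$ direction. We measure energies in $\hbar\Omega$ and lengths in $l_x=\sqrt{\hbar/(m\Omega)}$, where $m$ is the effective photon mass. The wave function of $N$ condensed photons is $\sqrt N\phi$, so that $\rho=|\phi|^2$ is a probability density. The steady state obeys
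\begin{align}
\mu\phi=(H+W*\rho)\phi\,,
\end{align}
with the interaction kernel $W$ and $H=H_x+H_y$, where
\begin{align}
H_x=\tfrac12(-\partial_x^2+x^2-1)\,,\qquad H_y=\tfrac12(-\partial_y^2+\lambda^4y^2-\lambda^2)\,.
\end{align}
The zero-point energies are subtracted, so $\mu$ is the interaction-induced shift of the condensate line. We write $V=(x^2+\lambda^4y^2)/2$ for the trap and $\rho_0$ for the ground-state density of $H$. Throughout, ``exact'' refers to the solution of this mean-field theory without any ansatz.

\subsection{Interaction Kernel}
The single-mode model of reference~\cite{SP} has the Fourier-transformed kernel
\begin{align}\label{eq:single}
\tilde W(\mathbf k)=h+\frac{g}{1+\ell^2k^2}\,,\qquad h=N\tilde g_K\,,\quad g=N\tilde g_T\,,\quad \ell=\frac1\ld\,,
\end{align}
with the dimensionless Kerr and thermo-optic strengths $\tilde g_K\ge0$ and $\tilde g_T>0$. It belongs to the class
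\begin{align}\label{eq:class}
\tilde W(\mathbf k)=\int_{[0,\infty)}\nu(ds)\,e^{-sk^2}\,,\qquad \int\frac{\nu(ds)}{1+s}<\infty\,,
\end{align}
where $\nu$ is a positive measure proportional to $N$. Indeed, \eqref{eq:single} corresponds to $\nu(ds)=h\,\delta_0(ds)+g\ell^{-2}e^{-s/\ell^2}ds$.

Three-dimensional heat conduction leads to the same class. Consider finitely many planar layers with thermal conductivity $\kappa(z)\ge\kappa_0>0$. Each outer layer is either infinitely thick or ends on a face at room temperature. The heating obeys $-\nabla\cdot(\kappa\nabla\Delta T)\propto Nf(z)\rho(x,y)$, where $f\ge0$ is the bounded, normalised intensity profile in the dye. It raises the photon energy in proportion to $\int dz\,f\Delta T$. The operator $A=-\kappa^{-1}\partial_z\kappa\partial_z$ is self-adjoint and non-negative for the scalar product with weight $\kappa\,dz$. A transverse Fourier transformation thus gives $\tilde W\propto NR$ with
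\begin{align}\label{eq:R}
R(k)=\Big\langle\frac f\kappa,\frac1{A+k^2}\frac f\kappa\Big\rangle=\int_0^\infty ds\,e^{-sk^2}\Big\langle\frac f\kappa,e^{-sA}\frac f\kappa\Big\rangle\,.
\end{align}
The last factor lies between $0$ and $\int dz\,f^2/\kappa$, so $\nu$ has a bounded density. Moreover, the inequality $\int(\vartheta'^2+k^2\vartheta^2)\ge2k\|\vartheta\|_\infty^2$ yields
\begin{align}
R(k)=\sup_\vartheta\int dz\,\big[2f\vartheta-\kappa(\vartheta'^2+k^2\vartheta^2)\big]\le\frac1{2\kappa_0k}\,.
\end{align}
Hence $\int\nu(ds)/(1+s)=\int_0^\infty dk\,2ke^{-k^2}\tilde W$ is finite. A Kerr term may be added as an atom of $\nu$ at $s=0$.

\subsection{Energy Functional}
We put $K[\rho]=\langle\sqrt\rho,H\sqrt\rho\rangle$, $D(\rho,\rho')=\int\rho\,(W*\rho')$, and $D(\rho)=D(\rho,\rho)$. The interaction energy per photon is
\begin{align}\label{eq:eps}
\eps=\min_\rho\big\{K[\rho]+\tfrac12D(\rho)\big\}\,.
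\end{align}
Since $\mu=\partial(N\eps)/\partial N$, it can be measured by integrating the line shift over the photon number. Let $\Gamma_s$ be the centred Gaussian of variance $s$ per direction, with $\Gamma_0=\delta$. Then \eqref{eq:class} means
\begin{align}\label{eq:D}
D(\rho)=\int\nu(ds)\,\|\Gamma_s*\rho\|_2^2\,.
\end{align}
The integrand is at most $\min\{\|\rho\|_2^2,1/(4\pi s)\}$, so $D$ is finite whenever $K$ is. The minimum in \eqref{eq:eps} is attained, because the trap makes minimising sequences compact and both terms are lower semicontinuous.

Both terms are also convex in $\rho$, see \cite[Theorem 7.8]{LL} for the kinetic energy. This has two consequences. First, moving from the minimiser $\rho$ towards any other density $\rho'$ shows $K[\rho']+D(\rho,\rho')\ge K[\rho]+D(\rho)=\mu$. Thus
\begin{align}\label{eq:mu}
H+W*\rho\ge\mu\,,\qquad \mu=\eps+\tfrac12D(\rho)\le2\eps\,.
\end{align}
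Second, for any density $\rho$ and any centred probability measure $p$, the convolution $p*\rho$ is a mixture of translates of $\rho$. Therefore
\begin{align}\label{eq:smooth}
K[p*\rho]\le K[\rho]+\int V\,dp\,,\qquad D(p*\rho)\le D(\rho)\,.
\end{align}

For the single-mode model this removes the non-locality in $x$ direction at a known cost. Let $D_\perp$ and $\eps_\perp$ belong to the kernel $\tilde W(0,k_y)$, for which \eqref{eq:smooth} holds as well. From \eqref{eq:single} we have
\begin{align}
\frac{\tilde W(0,k_y)}{1+\ell^2k_x^2}\le\tilde W(\mathbf k)\le\tilde W(0,k_y)\,.
\end{align}
Take for $p$ the one-sided exponential distribution on the $x$ axis with variance $\ell^2$, shifted to zero mean. Then $|\tilde p|^2=1/(1+\ell^2k_x^2)$, so that $D_\perp(p*\rho)\le D(\rho)\le D_\perp(\rho)$. With \eqref{eq:smooth} we obtain, for all $N$ and $\lambda$,
\begin{align}\label{eq:local}
\eps_\perp-\frac{\ell^2}2\le\eps\le\eps_\perp\,.
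\end{align}

\section{Exact Bounds}\label{sec:bounds}
Restricting \eqref{eq:eps} to Gaussians with the second moments
\begin{align}\label{eq:moments}
\langle x^2\rangle=\frac{\alpha_x^2}2\,,\qquad\langle y^2\rangle=\frac{\alpha_y^2}{2\lambda^2}
\end{align}
gives the variational energy
\begin{align}\label{eq:gauss}
\eps_G(N)=\min_{\alpha_x,\alpha_y>0}\bigg\{&\frac14\Big(\alpha_x-\frac1{\alpha_x}\Big)^2+\frac{\lambda^2}4\Big(\alpha_y-\frac1{\alpha_y}\Big)^2\nonumber\\
&+\frac1{4\pi}\int\frac{\nu(ds)}{\sqrt{(\alpha_x^2+2s)(\alpha_y^2/\lambda^2+2s)}}\bigg\}\,.
\end{align}
For the kernel \eqref{eq:single} this is the energy per photon of reference~\cite{SP} minus the zero-point energy. Clearly $\eps\le\eps_G$. We now show that the same function also bounds $\eps$ from below.

\subsection{General Case}
Let $p$ be a planar probability density with second moments $v_x$ and $v_y$. If $v_x=v_y=1$, the Cauchy-Schwarz inequality gives
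\begin{align}
4=\int(6-x^2-y^2)\,p\le\int(6-x^2-y^2)_+\,p\le\sqrt{72\pi}\,\|p\|_2\,.
\end{align}
Rescaling the axes, we find in general
\begin{align}\label{eq:moment}
\|p\|_2^2\ge\frac89\cdot\frac1{4\pi\sqrt{v_xv_y}}\,,
\end{align}
where the second factor is the value for a Gaussian. This is a classical moment inequality \cite{Epanechnikov,LYZ}. It controls the non-local interaction because second moments add under convolution.

Take any density $\rho$ of finite energy and define $\alpha_x,\alpha_y$ by \eqref{eq:moments}. By Heisenberg's inequality, $K[\rho]$ is at least the sum of the first two terms in \eqref{eq:gauss}. The density $\Gamma_s*\rho$ has the moments $\alpha_x^2/2+s$ and $\alpha_y^2/(2\lambda^2)+s$. Inserting \eqref{eq:moment} in \eqref{eq:D} shows that $D(\rho)/2$ is at least $8/9$ of the last term in \eqref{eq:gauss}. As $\nu\propto N$, we arrive at
\begin{align}\label{eq:main}
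\boxed{\;\eps_G\big(\tfrac89N\big)\le\eps(N)\le\eps_G(N)\;}
\end{align}
for every kernel \eqref{eq:class}, every $N$, and every $\lambda$. Thus an overall coupling inferred from a measured energy via \eqref{eq:gauss} is never too large, and it is too small by at most one ninth. Since $\eps_G$ is concave in $N$ and vanishes at $N=0$, we also have $8/9\le\eps/\eps_G\le1$.

The constant in \eqref{eq:main} cannot be improved, even for the model \eqref{eq:single} with $h=0$ and any fixed $\lambda$ and $\ell$. The integrand in \eqref{eq:gauss} is convex in $s$, and $\nu/g$ has the mean $\ell^2$. Put $Q^2=(\alpha_x^2+2\ell^2)(\alpha_y^2/\lambda^2+2\ell^2)$. Jensen's inequality and that of the arithmetic and geometric means give
\begin{align}
\eps_G\ge\min_{Q>0}\Big\{\frac{\lambda^2Q}2+\frac g{4\pi Q}\Big\}-c_0=\lambda\sqrt{\frac g{2\pi}}-c_0\,,
\end{align}
with $c_0$ independent of $g$. In section~\ref{ssec:strong} we show $\eps\le\eps_\TF$ with $\eps_\TF\sim\frac23\lambda\sqrt{g/\pi}$ for $g\to\infty$. Hence $\eps_G(\theta N)\le\eps(N)$ can hold for all $N$ only if $\theta/2\le4/9$.

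\subsection{Saturation}\label{ssec:sat}
Now let the interaction be purely thermo-optic, so that $\nu$ has a bounded density. In real space the kernel
\begin{align}
W(r)=\int\nu(ds)\,\frac{e^{-r^2/(4s)}}{4\pi s}
\end{align}
is continuous and strictly decreasing for $r>0$. For a single mode it equals $gK_0(r/\ell)/(2\pi\ell^2)$. In the coordinate $\bar y=\lambda y$ the functional reads
\begin{align}\label{eq:rescaled}
\langle H_x\rangle+\lambda^2\langle H_{\bar y}\rangle+\frac12\iint W\Big(\sqrt{(x-x')^2+(\bar y-\bar y')^2/\lambda^2}\Big)\rho(x,\bar y)\rho(x',\bar y')\,,
\end{align}
where $H_{\bar y}\ge0$ is the oscillator of unit frequency. For each fixed state this increases strictly with $\lambda$, and so does its minimum. Next we define the energy of a condensate on a line,
\begin{align}
\eps_\infty=\inf_n\Big\{\langle\sqrt n,H_x\sqrt n\rangle+\frac12\iint dx\,dx'\,W(|x-x'|)\,n(x)n(x')\Big\}\,.
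\end{align}
A Gaussian $n$ gives $\eps_\infty\le(4\pi)^{-1}\int\nu(ds)\,[2s(1+2s)]^{-1/2}<\infty$. Multiplying any $n$ by the transverse ground-state density and using that $W$ decreases, we get $\eps\le\eps_\infty$.

The minimisers of \eqref{eq:rescaled} therefore satisfy $\langle H_x\rangle\le\eps_\infty$ and $\langle H_{\bar y}\rangle\le\eps_\infty/\lambda^2$. Along a sequence $\lambda\to\infty$ they converge in $L^2$ and almost everywhere to a product of some $\sqrt n$ and the ground state of $H_{\bar y}$. Lower semicontinuity of $\langle H_x\rangle$ and Fatou's lemma give $\lim\eps\ge\eps_\infty$. We conclude that
\begin{align}\label{eq:ceiling}
\eps(\lambda)\ \text{increases strictly, and}\ \lim_{\lambda\to\infty}\eps(\lambda)=\eps_\infty<\infty\,.
\end{align}
Saturation thus occurs in every layered cavity and at every coupling. Furthermore, the proof of $\eps\le\eps_\infty$ only used that the transverse Hamiltonian has a ground state. Neither a box nor any other potential in $y$ direction can exceed $\eps_\infty$.

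\subsection{Quasi 1D Case}
For the single-mode model, including the Kerr term, we can say more. Let $n_\perp=\lambda e^{-\lambda^2y^2}/\sqrt\pi$ and $w=e^{-|y|/\ell}/(2\ell)$. The transverse ground state generates the potential $u=hn_\perp+g\,w*n_\perp$, with the mean value
\begin{align}\label{eq:G}
G=\int dy\,un_\perp=\frac{h\lambda}{\sqrt{2\pi}}+\frac{g\ld}2\,e^{\ld^2/(2\lambda^2)}\operatorname{erfc}\Big(\frac{\ld}{\sqrt2\lambda}\Big)\,.
\end{align}
This is the coupling $N\tilde g_\text{1D}(\lambda)$ proposed in reference~\cite{SP}. We denote by $\eps_\text{1D}(G)$ the exact minimum of $\langle\sqrt n,H_x\sqrt n\rangle+\frac G2\int n^2$. Product states give $\eps_\perp\le\eps_\text{1D}(G)$.

For a lower bound we note that $|n_\perp'|\le\lambda^2/2$ and $|w'|\le\ld^2/2$. Hence $|u'|\le\lambda^2b/2$, where we define
\begin{align}
b=h+g\min\Big\{1,\frac{\ld^2}{\lambda^2}\Big\}\,,\qquad\eta=\frac{b^2}{8\sqrt\pi\,G}\,,\qquad c=\frac1{1+\eta}\,.
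\end{align}
Let $n_*$ be the 1D minimiser at the coupling $c^2G$. Expanding $D_\perp(\rho-c\,n_*n_\perp)\ge0$ yields for every $\rho$
\begin{align}\label{eq:lin}
K[\rho]+\frac12D_\perp(\rho)\ge\big\langle H_x+H_y+c\,n_*(x)u(y)\big\rangle-\frac{c^2G}2\int n_*^2\,.
\end{align}
In appendix~\ref{app} we prove that $n_*\le1/\sqrt\pi$ and that
\begin{align}\label{eq:osc}
H_y+v\ge\int dy\,vn_\perp-\frac{\|v'\|_\infty^2}{2\lambda^4}
\end{align}
for smooth bounded potentials $v(y)$. At each fixed $x$ these two estimates give
\begin{align}
H_y+c\,n_*u\ge cGn_*-\frac{c^2b^2}8n_*^2\ge(c-c^2\eta)Gn_*=c^2Gn_*\,.
\end{align}
The positive function $\sqrt{n_*}$ is the ground state of $H_x+c^2Gn_*$. The right-hand side of \eqref{eq:lin} is therefore at least $\eps_\text{1D}(c^2G)$. Together with \eqref{eq:local} we have, for all parameters,
\begin{align}\label{eq:q1D}
\eps_\text{1D}\Big(\frac G{(1+\eta)^2}\Big)-\frac1{2\ld^2}\le\eps\le\eps_\text{1D}(G)\,.
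\end{align}

The parameters of reference~\cite{SP} are $g=1$, $h=10^{-4}$, and $\ld=32$. For them the additive error is below $5\times10^{-4}$, while $\eta<0.009$ for $\lambda\ge\ld$ and $\eta<10^{-6}$ for $\lambda\ge10\ld$. For $h=0$ and $\lambda\to\infty$ we find at any photon number
\begin{align}
0\le\eps_\text{1D}\Big(\frac{N\tilde g_T\ld}2\Big)-\eps_\infty\le\frac1{2\ld^2}\,.
\end{align}
The maximal enhancement of the coupling is thus $\ld/2$. This is also the limit of formula \eqref{eq:G}, so the value $\ld/\sqrt{2\pi}$ in the preprint \cite{SP} lacks a factor $\sqrt{\pi/2}$. Accordingly, for $\tilde g_K\ll\tilde g_T$ the Kerr term takes over at $\lambda\approx\sqrt{\pi/2}\,\ld\tilde g_T/\tilde g_K$.

\subsection{Strong-Coupling Case}\label{ssec:strong}
At large photon numbers $\eta$ is no longer small throughout the crossover. For $h=0$ we then consider the Thomas-Fermi energy
\begin{align}\label{eq:TFdef}
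\eps_\TF=\min_\rho\Big\{\int V\rho+\frac12D_\perp(\rho)\Big\}\,.
\end{align}
The potential $U$ generated by $\rho$ obeys $(1-\ell^2\partial_y^2)U=g\rho$. As for classical Yukawa gases \cite{Henning,Cunden}, we construct $U$ first and read off $\rho$. With $a=\lambda^2\ell$ and a half-length $X$ we define
\begin{align}
Y(x)=\lambda^{-2}\sqrt{X^2+a^2-x^2}-\ell\,,\qquad|x|\le X\,.
\end{align}
We set $U=0$ for $|x|>X$, and otherwise
\begin{align}
U=\begin{cases}X^2/2-V\,,&|y|\le Y\,,\\ \lambda^4\ell Ye^{-(|y|-Y)/\ell}\,,&|y|>Y\,.\end{cases}
\end{align}
Both $U$ and $\partial_yU$ are continuous at $|y|=Y$. The corresponding density is $g\rho_\TF=X^2/2+a^2-V>0$ on the lens $|y|\le Y(x)$ and zero elsewhere. For $|y|>Y$ the sum $U+V$ is convex in $y$ and starts with zero slope. Hence $U+V\ge X^2/2$ everywhere, with equality on the lens. By convexity $\rho_\TF$ minimises \eqref{eq:TFdef} once it is normalised.

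Integration over $y$ gives $g\int dy\,\rho_\TF=2[(X^2+a^2-x^2)^{3/2}-a^3]/(3\lambda^2)$. With $X=at$ the normalisation becomes
\begin{align}\label{eq:P}
P(t):=\frac{(1+t^2)^2\arctan t-t+t^3}2=\Big(\frac{\ls}\lambda\Big)^6\,,\qquad\ls=\big(N\tilde g_T\ld^4\big)^{1/6}\,.
\end{align}
The function $P$ increases from $0$ to $\infty$ and obeys $(1+t^2)P'=4t(P+t)$. This identity allows us to integrate the relation $\partial(g\eps_\TF)/\partial g=X^2/2$ for the Lagrange multiplier, with the result
\begin{align}\label{eq:TF}
\eps_\TF=\frac{\lambda^4}{\ld^2}\bigg[\frac{t^2}3-\frac16+\frac{2t^3}{9P(t)}\bigg]\,.
\end{align}

Now we compare this with the exact energy. The trial density $\rho_\TF*\rho_0$ satisfies $K\le\int V\rho_\TF$ and $D_\perp\le D_\perp(\rho_\TF)$ by \eqref{eq:smooth}. Conversely, dropping the kinetic energy lowers the functional. With \eqref{eq:local} we get
\begin{align}\label{eq:TFbound}
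\eps_\TF-\frac{1+\lambda^2+\ell^2}2\le\eps\le\eps_\TF\,.
\end{align}
This error grows with $\lambda$, but monotonicity makes it uniform. By \eqref{eq:P} and \eqref{eq:TF} we can write
\begin{align}
\eps_\TF=\eps_s\,S(\xi)\,,\qquad\xi=\frac\lambda{\ls}\,,\qquad\eps_s=\frac3{10}\Big(\frac{3g\ld}4\Big)^{2/3}\,,
\end{align}
with a parameter-free function $S$. It increases, because $V$ increases with $\lambda$. For small $t$ we have $P=\frac43t^3+\frac4{15}t^5+O(t^7)$, so $S=1-O(\xi^{-4})$ for $\xi\to\infty$. For large $t$ we have $P\sim\pi t^4/4$, so $\eps_\TF\sim\frac23\lambda\sqrt{g/\pi}$ and $S$ vanishes linearly for $\xi\to0$.

Put $\Lambda=N\tilde g_T/\ld^2$ and assume $\Lambda\ge1$ and $\ld\ge1$. As $\eps_s/\ls^2$ is a numerical multiple of $\Lambda^{1/3}$, the relative error in \eqref{eq:TFbound} is $O(\Lambda^{-1/3}(1+\xi^2))$. For $\xi\le\xi_*=\Lambda^{1/18}$ this is $O(\Lambda^{-2/9})$. For $\xi>\xi_*$, the monotonicity \eqref{eq:ceiling} places both $\eps$ and $\eps_\TF$ between $\eps(\xi_*\ls)=[1-O(\Lambda^{-2/9})]\eps_s$ and $\eps_s$. Thus, with a numerical constant $C$,
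\begin{align}
1-C\Lambda^{-2/9}\le\frac\eps{\eps_\TF}\le1\qquad\text{for all }\lambda\ge1\,.
\end{align}

For $\Lambda\gg1$ the closed form \eqref{eq:TF} therefore describes the entire crossover. Saturation sets in at $\ls=\Lambda^{1/6}\ld$, although the 1D coupling \eqref{eq:G} saturates already at $\ld$. The reason is that the repulsion keeps the condensate wider than the diffusion length up to $\lambda\sim\ls$. At that point $\eps$ still exceeds the transverse level spacing by a factor of order $\Lambda^{1/3}$.

\subsection{Conducting Mirrors}
The value of the limit \eqref{eq:ceiling} depends on how the heat leaves the cavity. Consider a uniformly heated dye layer of thickness $L$ and conductivity $\kappa_D$ between thick mirrors of conductivity $\kappa_M$. Put $\beta=\kappa_D/\kappa_M$ and $q=kL/2$. In the mirrors the temperature decays as $e^{-k|z|}$. Matching temperature and heat flux gives in the dye the profile $[1-\cosh(kz)/(\cosh q+\beta\sinh q)]/(\kappa_DLk^2)$. Its average over the layer is
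\begin{align}
R(k)=\frac{r(q)}{2\kappa_Dk}\,,\qquad r(q)=\frac1q\bigg[1-\frac1{q(\coth q+\beta)}\bigg]\,.
\end{align}
To first order in $N$ the energies are those of the unperturbed densities. The largest gain at weak coupling is hence
\begin{align}
\mathcal A=\lim_{N\to0}\frac{\eps_\infty}{\eps(\lambda=1)}=\frac{\int_0^\infty dk\,r(kL/2)\,e^{-k^2/4}I_0(k^2/4)}{\int_0^\infty dk\,r(kL/2)\,e^{-k^2/2}}\,.
\end{align}
Here $e^{-k^2/4}I_0(k^2/4)=\sqrt{2/\pi}\,k^{-1}+O(k^{-3})$ is the angular average of $e^{-k_x^2/2}$.

We evaluate this for a thin cavity. Isothermal mirrors have $\beta=0$ and $r=q/3+O(q^3)$. Then the denominator behaves as $L/6$, and the numerator tends to $\sqrt{2/\pi}\int_0^\infty dq\,(q-\tanh q)/q^3=\sqrt{2/\pi}\,7\zeta(3)/\pi^2$. For $\beta>0$ we have instead $r=\beta+O(q)$ and $r\le1/q$. Now the denominator is $\beta\sqrt{\pi/2}+O(L)$, and the numerator is $\beta\sqrt{2/\pi}\ln(1/L)+O(1)$. Restoring units, we obtain for $L/l_x\to0$
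\begin{align}
\mathcal A\sim\frac{42\sqrt2\,\zeta(3)}{\pi^{5/2}}\,\frac{l_x}L\quad(\beta=0)\,,\qquad\mathcal A=\frac2\pi\ln\frac{l_x}L+O(1)\quad(\beta>0)\,,
\end{align}
where the remainder depends on $\beta$. A gain linear in $l_x$, as in the single-mode model, thus persists only for isothermal mirrors. Otherwise the heat stored in the mirrors gives the kernel a $1/r$ tail, which responds only weakly to squeezing.

\subsection{Thermal Cloud}
Finally, we let the photon gas have a temperature $T$, in units of $\hbar\Omega/k_B$, and consider one polarisation. The dye responds to the mean intensity only, so we use the Hartree free energy
\begin{align}
F=\inf_{\gamma\ge0,\ \tr\gamma=N}\Big\{\tr H\gamma-T\tr\sigma(\gamma)+\frac N2D(\rho_\gamma)\Big\}\,.
\end{align}
Here $\gamma$ is the one-photon density matrix, $N\rho_\gamma$ is its density, and $\sigma(n)=(1+n)\ln(1+n)-n\ln n$. The kernel is any member of \eqref{eq:class}. The ideal gas has the free energy $F_0$, the minimiser $\gamma_0$, and a chemical potential $-\delta<0$. We keep $\rho=\phi^2$, $\eps$, and $\mu$ for the zero-temperature solution. For dilute atomic gases $F-F_0$ is known to reduce asymptotically to a Gross-Pitaevskii energy \cite{DSY}. Here we seek bounds at finite $N$.

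For the upper bound we expand $\gamma_0=\sum_{l\ge1}e^{-l(H+\delta)/T}=\sum_lc_l\tau_l$, where $\tau_l$ is the normalised Gibbs state at temperature $T/l$ and $\sum_lc_l=N$. By Glauber's representation $\tau_l=\Phi_l(|0\rangle\langle0|)$, where $\Phi_l$ displaces both oscillators by centred, phase-symmetric Gaussian random amplitudes. Such a map is a gauge-covariant Gaussian channel. Giovannetti, Holevo, and Mari \cite[Theorem 1]{GHM} proved for these channels that
\begin{align}
\tr\varphi\big(\Phi(\tau)\big)\ge\tr\varphi\big(\Phi(|0\rangle\langle0|)\big)
\end{align}
for every state $\tau$ and every concave $\varphi$ on $[0,1]$ with $\varphi(0)=0$. Equivalently, the vacuum input maximises the sum $\Sigma_n$ of the $n$ largest output eigenvalues for every $n$.

We choose $\gamma=\sum_lc_l\Phi_l(|\phi\rangle\langle\phi|)$. The sum $\Sigma_n$ is subadditive. It is additive on the $\tau_l$, since these are decreasing functions of the same operator. Thus $\Sigma_n(\gamma)\le\sum_lc_l\Sigma_n(\tau_l)=\Sigma_n(\gamma_0)$. As the traces agree and $\sigma$ is concave, it follows that $\tr\sigma(\gamma)\ge\tr\sigma(\gamma_0)$. A centred displacement adds the same energy to every state, so $\tr H\gamma=\tr H\gamma_0+NK[\rho]$. Lastly, $\rho_\gamma$ is a mixture of translates of $\rho$, so $D(\rho_\gamma)\le D(\rho)$. Together this gives $F-F_0\le N\eps$.

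For the lower bound we use $D(\rho_\gamma)\ge2D(\rho,\rho_\gamma)-D(\rho)$, which leaves an ideal gas with the Hamiltonian $H+W*\rho$. Because of $W*\rho\ge0$ and \eqref{eq:mu}, each of its eigenvalues is at least $\mu$ and at least the corresponding eigenvalue $i+\lambda^2j$ of $H$. We define the non-increasing function
\begin{align}
\omega(E)=-T\ln\big(1-e^{-(\max\{E,0\}+\delta)/T}\big)\,,
\end{align}
so that $F_0=-N\delta-\sum_{i,j\ge0}\omega(i+\lambda^2j)$. The grand-canonical variational principle at the chemical potential $\mu-\delta$ then gives
\begin{align}
F-F_0\ge N\eps-\sum_{j\ge0}B(\lambda^2j)\,,\qquad B(E)=\sum_{i\ge0}\big[\omega(E+i-\mu)-\omega(E+i)\big]\,.
\end{align}
We split $\mu=n+\theta$ with an integer $n\ge0$ and $0\le\theta<1$. Telescoping yields
\begin{align}
B(E)=\sum_{i=1}^n\omega(E-\theta-i)+\sum_{i\ge0}\big[\omega(E+i-\theta)-\omega(E+i)\big]\,.
\end{align}
The first sum is at most $n\,\omega(E-\mu)$. For $E=\lambda^2j$ each level $E+i$ is either zero or at least one. Hence the second sum is convex in $\theta\in[0,1]$ and is bounded by its chord $\theta\,\omega(E-1)$. With $M=\max\{1,2\eps\}$ we get $B(E)\le\mu\,\omega(E-M)$.

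It remains to sum over $j$. We bound the terms with $j\ge1$ by an integral and use $\int_0^\infty\omega\le\pi^2T^2/6$. Moreover, $\omega(0)=T\ln(1+N_0)$, where $N_0\le N$ is the ideal ground-state occupation. This gives $\sum_jB(\lambda^2j)\le\mu N_T$ with
\begin{align}
N_T=\frac{\pi^2T^2}{6\lambda^2}+\Big(1+\frac M{\lambda^2}\Big)T\ln(1+N)\,.
\end{align}
Since $\mu\le2\eps$, we have proved for all $N$, $T$, and $\lambda\ge1$ that
\begin{align}\label{eq:thermal}
\Big(1-\frac{2N_T}N\Big)\eps\le\frac{F-F_0}N\le\eps\,.
\end{align}

The two terms of $N_T$ have the form of the thermal photon numbers in 2D and in 1D. For $N\gg N_T$ all preceding energy bounds thus carry over to the free energy, and the limit $\eps_\infty$ cannot be exceeded at any temperature. As an example, take the room-temperature value $T=170$ together with $N=10^5$, $\tilde g_T=10^{-4}$, $\tilde g_K=0$, and $\lambda\ge\ld=32$. Then $\eps\le\eps_s<12$ and $N_T<2100$, so the thermal cloud lowers the interaction free energy by at most $4.2\,\%$.

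\section{Summary}
We have enclosed the interaction energy of a photon BEC from both sides along the whole crossover from 2D to 1D. For every layered cavity it equals the Gaussian energy at a coupling reduced by a factor between $8/9$ and $1$, and $8/9$ is optimal. Its thermo-optic part grows strictly and saturates at a value that neither another transverse trap nor a thermal cloud can raise. In the single-mode model the limiting coupling is $\tilde g_T\ld/2$. At strong coupling it is reached only beyond $\lambda\sim(N\tilde g_T\ld^4)^{1/6}$, following the closed form \eqref{eq:TF}. Mirrors of finite conductivity leave only a logarithmic gain at weak coupling, so their thermal design matters for any attempt to enhance the interaction by squeezing. These statements concern steady-state mean-field energies with planar heat conduction. The dynamical stability under the delayed heating and the heat flow in laterally structured mirrors are not covered.

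\appendix
\section{Two 1D Estimates}\label{app}
First we bound the peak density of the 1D minimiser $\chi=\sqrt{n_*}$ at a coupling $G'>0$. By strict convexity and symmetric rearrangement, $\chi$ is unique, even, and non-increasing for $x>0$. It solves $(H_x+G'n_*)\chi=\mu_*\chi$. Let $\chi_0=\pi^{-1/4}e^{-x^2/2}$. The Wronskian $J=\chi_0\chi'-\chi\chi_0'$ vanishes at $0$ and at $\infty$, and it obeys
\begin{align}
J'=2(G'n_*-\mu_*)\chi\chi_0\,.
\end{align}
For $x>0$ the right-hand side can change sign only from positive to negative. Hence $J\ge0$, so $\chi/\chi_0$ is non-decreasing there. As both functions are normalised, this forces $\chi(0)\le\chi_0(0)$, that is, $n_*\le1/\sqrt\pi$.

Next we prove \eqref{eq:osc}. Conjugating $H_y$ with $\sqrt{n_\perp}$ gives the Ornstein-Uhlenbeck operator $\mathcal L=-\frac12\partial_y^2+\lambda^2y\partial_y$. With $\bar v=\int vn_\perp$, the function $Z=\int_0^\infty dt\,e^{-t\mathcal L}(v-\bar v)$ solves $\mathcal LZ=v-\bar v$. Mehler's formula shows that $\partial_ye^{-t\mathcal L}=e^{-\lambda^2t}e^{-t\mathcal L}\partial_y$ and that $e^{-t\mathcal L}$ does not increase the supremum norm. Thus $|Z'|\le\|v'\|_\infty/\lambda^2$. The positive function $\chi_1=\sqrt{n_\perp}\,e^{-Z}$ satisfies $(H_y+v)\chi_1=(\bar v-Z'^2/2)\chi_1$. For a smooth, compactly supported $\psi$, partial integration then gives
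\begin{align}
\langle\psi,(H_y+v)\psi\rangle=\int dy\,\Big[\frac{\chi_1^2}2\big|(\psi/\chi_1)'\big|^2+\Big(\bar v-\frac{Z'^2}2\Big)|\psi|^2\Big]\,.
\end{align}
Dropping the first term and inserting the bound on $Z'$ yields \eqref{eq:osc}.

\end{document}
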